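\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\st}{\,:\,}
\newcommand{\Leb}{\mathit{Leb}}

\begin{document}

\title[A short proof of the Sinai--Ulcigrai limit theorem]
{A Short Proof of the Sinai--Ulcigrai Limit Theorem for Birkhoff Sums
over Rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sinai and Ulcigrai showed that the Birkhoff averages over circle rotations
of a function with a $1/x$ singularity converge in distribution, when the
rotation number and the initial point are chosen uniformly at random. We
derive their theorem from the mean value property of holomorphic functions
and Chebyshev's inequality. The proof shows that the limit is a Cauchy
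distribution and gives a rate of convergence. The same limit holds for each
fixed irrational rotation number. For the trigonometric sums of Sinai and
Ulcigrai, the distribution does not depend on the number of terms.
\end{abstract}

\maketitle

This note gives a short proof of the limit theorem of Sinai and Ulcigrai
\cite{SU}, in the following explicit form. We write $\Leb$ for the Lebesgue
measure on the square $[0,1)^2$.

\begin{thm}\label{trigthm}
For every Borel set $\Omega\subset\mathbb{C}$ and every $N\geq 1$,
\[
\Leb\left\{(\alpha,x)\st \frac1N\sum_{n=0}^{N-1}
\frac{1}{1-e^{2\pi i(n\alpha+x)}}\in\Omega\right\}=\mathbb{P}(\Omega),
\]
where $\mathbb{P}$ is the probability measure on $\mathbb{C}$ given by
\[
\mathbb{P}(\Omega)=\int_{\{y\in\mathbb{R}\st (1+iy)/2\in\Omega\}}
\frac{\ud y}{\pi(1+y^2)} .
\]
\end{thm}

Theorem 1 of \cite{SU} asserts that the left-hand side converges as
$N\to\infty$. As we see, this sequence is in fact constant.

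The second theorem of \cite{SU} concerns more general functions. Let
$R_\alpha x=x+\alpha \pmod 1$ and let $f=f_1+f_2$, where $f_1$ and $f_2$ are
real-valued, have period $1$ and satisfy:
\begin{itemize}
\item[\textit{(i)}] $f_1$ is of class $C^1$ away from the integers;
\item[\textit{(ii)}] there are $c\neq0$ and $\epsilon>0$ such that
$f_1(x)=c/x$ for $0<|x|\leq\epsilon$;
\item[\textit{(iii)}] the restriction of $f_2$ to $(0,1)$ has a $C^1$
extension to $[0,1]$.
\end{itemize}
Let $m=\lim_{\eta\downarrow0}\int_\eta^{1-\eta}f(x)\,\ud x$ be the principal
value of the integral of $f$ (it exists by Lemma \ref{splitting}).

\begin{thm}\label{generalthm}
For all $a<b$,
\[
\lim_{N\to\infty}\Leb\left\{(\alpha,x)\st
a\leq\frac1N\sum_{n=0}^{N-1}f(R_\alpha^n x)\leq b\right\}
=P(a,b):=\int_a^b\frac{|c|\,\ud y}{(y-m)^2+\pi^2c^2}.
\]
The error is at most $KN^{-1/3}$, where $K$ depends only on $f$.
\end{thm}

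Thus the limiting distribution $P$ is the Cauchy distribution with center $m$
and scale $\pi|c|$. For each $\alpha$, the sums above are undefined at
finitely many $x\in[0,1)$. We disregard these points throughout.

The proof in \cite{SU} decomposes orbits along the towers given by the
continued fraction of $\alpha$, estimates the cancellations in each tower and
applies the renewal theorem of \cite{SU:ren}. Dolgopyat and Fayad \cite{DF}
sketch another approach, by equidistribution in the space of affine lattices,
which also covers stronger singularities and several poles. They ask what
happens when $\alpha$ is fixed \cite[\S2.2]{DF}; Corollary \ref{fixedalpha}
answers this question for the functions $f$ above. The limit in \cite{SU} is
described as unidentified in \cite{BFH}, and again recently in \cite{LL}.

Our proof rests on a known fact: an average of translates of the cotangent
has the same distribution as the cotangent itself
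(Proposition \ref{cotprop}). This is a periodic form of an identity of Boole
\cite{Bo}, and belongs to the theory of functions preserving the Cauchy
distribution, developed by Pitman and Williams \cite{PW} and Letac \cite{Le}.
For versions with weights, see Aizenman and Warzel \cite[\S2]{AW} and Najnudel
and Nikeghbali \cite[Proposition 2.1]{NN}. We prove it in full, by the
argument of \cite{AW} transferred to the disc. The splitting of $f$ into a
cotangent and a regular part was used by Knill \cite{Kn} for the golden
rotation. He also pointed out that the analogous limit theorem for
\emph{independent} Cauchy variables is immediate. The contribution of this
note is the observation that Proposition \ref{cotprop} can take the place of
independence, and hence of all the Diophantine analysis in \cite{SU}. We have
not found this observation in the literature.

\subsubsection*{Outline of the proof.}
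In \S\ref{prelimsec} we write $f$ as a multiple of $\cot\pi x$ plus a bounded
function. In \S\ref{cotsec} we show that the Birkhoff averages of $\cot\pi x$
have exactly the Cauchy distribution in $x$, for all $\alpha$ and $N$. This
gives Theorem \ref{trigthm}. In \S\ref{limitsec} we check that the averages
of the bounded part concentrate at $m$, which gives Theorem \ref{generalthm}.

\section{Preliminaries.}\label{prelimsec}

The \emph{standard Cauchy distribution} has density $1/(\pi(1+y^2))$. It is
the unique probability measure on $\mathbb{R}$ with characteristic function
$e^{-|t|}$. We put $e(x)=e^{2\pi ix}$ and recall that, for
$x\in\mathbb{R}\setminus\mathbb{Z}$,
\begin{equation}\label{cot}
\frac{1+e(x)}{1-e(x)}=i\cot\pi x,\qquad
\frac{1}{1-e(x)}=\frac{1+i\cot\pi x}{2}.
\end{equation}

Assumptions \textit{(i)--(iii)} are used only through the following lemma.

\begin{lemma}\label{splitting}
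The $1$-periodic function $h(x)=f(x)-\pi c\cot\pi x$ is bounded and
measurable, and $\int_0^1h(x)\,\ud x=m$.
\end{lemma}

\begin{proof}
Since $1/x-\pi\cot\pi x$ is bounded near $0$, the periodic function
$f_1(x)-\pi c\cot\pi x$ is bounded near the integers by \textit{(ii)}. It is
continuous elsewhere by \textit{(i)}, so it is bounded. So is $f_2$, by
\textit{(iii)}. Finally, $\int_\eta^{1-\eta}\cot\pi x\,\ud x=0$ by symmetry,
hence $\int_\eta^{1-\eta}f=\int_\eta^{1-\eta}h\to\int_0^1h$ as
$\eta\downarrow0$.
\end{proof}

\section{Analysis of a cotangent sum.}\label{cotsec}

\begin{prop}\label{cotprop}
Let $\theta_0,\dots,\theta_{N-1}$ be any real numbers. If $x$ is uniformly
distributed on $[0,1)$, then
\[
C(x)=\frac1N\sum_{n=0}^{N-1}\cot\pi(x+\theta_n)
\]
has the standard Cauchy distribution.
\end{prop}

\begin{proof}
The function
\[
H(z)=\frac1N\sum_{n=0}^{N-1}\frac{1+z\,e(\theta_n)}{1-z\,e(\theta_n)}
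\]
is holomorphic in the disc $|z|<1$, and $H(0)=1$. Its real part is positive
there, because
$\operatorname{Re}\frac{1+w}{1-w}=\frac{1-|w|^2}{|1-w|^2}>0$ for $|w|<1$.
Hence, for $t\geq0$, the holomorphic function $e^{-tH}$ has modulus at most
$1$ in the disc. By the mean value property,
\[
\int_0^1e^{-tH(re(x))}\,\ud x=e^{-tH(0)}=e^{-t},\qquad 0<r<1 .
\]
By \eqref{cot}, $H(re(x))\to iC(x)$ as $r\uparrow1$, for all but finitely
many $x\in[0,1)$. Dominated convergence gives
\[
\int_0^1e^{-itC(x)}\,\ud x=e^{-t},\qquad t\geq0 .
\]
Since $C$ is real, complex conjugation shows that
$\int_0^1e^{itC(x)}\,\ud x=e^{-|t|}$ for all $t\in\mathbb{R}$.
\end{proof}

Let us take $\theta_n=n\alpha$. Then
\begin{equation}\label{CN}
C_N(\alpha,x):=\frac1N\sum_{n=0}^{N-1}\cot\pi(x+n\alpha)
\end{equation}
has the standard Cauchy distribution in $x$, for every $\alpha$ and $N$. By
Fubini's theorem it has the same distribution as a function of $(\alpha,x)$.

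\begin{proof}[Proof of Theorem \ref{trigthm}]
By \eqref{cot}, the average in the statement equals $(1+iC_N)/2$. Since $C_N$
has the standard Cauchy distribution, this average has distribution
$\mathbb{P}$.
\end{proof}

\section{Existence of the limiting distribution.}\label{limitsec}

\begin{proof}[Proof of Theorem \ref{generalthm}]
Put $g=h-m$, with $h$ as in Lemma \ref{splitting}. Then $g$ is bounded and
has mean zero, and
\[
X_N:=\frac1N\sum_{n=0}^{N-1}f(R_\alpha^nx)=Y_N+Z_N,
\]
where
\[
Y_N=m+\pi c\,C_N,\qquad Z_N=\frac1N\sum_{n=0}^{N-1}g(x+n\alpha).
\]
By \S\ref{cotsec}, the variable $Y_N$ has distribution $P$ for every $N$. The
density of $P$ is at most $1/(\pi^2|c|)$.

Let $\eta>0$. If $|Z_N|\leq\eta$ and exactly one of $X_N$, $Y_N$ lies in
$[a,b]$, then $Y_N$ is within $\eta$ of $a$ or of $b$. Therefore
\begin{equation}\label{comparison}
\bigl|\Leb\{a\leq X_N\leq b\}-P(a,b)\bigr|
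\leq\frac{4\eta}{\pi^2|c|}+\Leb\{|Z_N|>\eta\}.
\end{equation}

The terms of $Z_N$ are orthogonal in $L^2(\Leb)$. Indeed, for $k\neq n$, the
substitution $y=x+k\alpha$ and periodicity give
\[
\int_0^1\!\!\int_0^1 g(x+k\alpha)\,g(x+n\alpha)\,\ud x\,\ud\alpha
=\int_0^1g(y)\int_0^1g\bigl(y+(n-k)\alpha\bigr)\,\ud\alpha\,\ud y=0,
\]
because the inner integral on the right is the mean of $g$. Hence
$\int Z_N^2\,\ud\Leb=\sigma^2/N$, where $\sigma^2=\int_0^1g^2$. By
Chebyshev's inequality, the last term in \eqref{comparison} is at most
$\sigma^2/(N\eta^2)$. The choice $\eta=N^{-1/3}$ proves the theorem, with
$K=4/(\pi^2|c|)+\sigma^2$.
\end{proof}

The average over $\alpha$ was needed only for the bounded part, and the
ergodic theorem can replace it.

\begin{cor}\label{fixedalpha}
Let $\alpha$ be irrational and let $x$ be uniformly distributed on $[0,1)$.
Then $X_N(\alpha,x)$ converges in distribution to $P$.
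\end{cor}

\begin{proof}
By Proposition \ref{cotprop}, $Y_N(\alpha,\cdot)$ has distribution $P$. So
\eqref{comparison} holds for this fixed $\alpha$, with the Lebesgue measure in
$x$ in place of $\Leb$. Since $R_\alpha$ is ergodic, Birkhoff's theorem gives
$Z_N(\alpha,x)\to\int_0^1g=0$ for almost every $x$. Let $N\to\infty$ and then
$\eta\to0$ in \eqref{comparison}.
\end{proof}

\begin{rem}
The same results hold for the two-sided averages over $-N\leq n\leq N$, since
the change of variable $x\mapsto x-N\alpha$ preserves the Lebesgue measure. On
the other hand, our argument requires a random initial point and a simple
pole. It does not give the results of \cite{DF} on fixed initial points or
stronger singularities.
\end{rem}

\end{document}
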